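\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem 5.4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Spanning Surfaces for Alternating Links]{A Short Proof of the Classification of Spanning Surfaces for Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Kindred showed that every combination of genus, orientability, and aggregate slope that occurs for a spanning surface of an alternating link is realized by a basic layered surface with added crosscaps and handles. We give a short, self-contained proof. Along each edge of an alternating projection, a spanning surface must pass downward through one of the two adjacent faces. By Euler's formula, this happens on all but at most one of the edges of some face, and an innermost arc in that face gives the inductive step. The argument applies directly to compressible surfaces and to nonreduced or disconnected projections.
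\end{abstract}
\maketitle

\section{Introduction}

Every oriented link in $S^3$ bounds an oriented surface, and Seifert's Algorithm builds one from any projection. In general that surface need not be the simplest one available. For alternating projections, it is.

\begin{theorem}\label{T:Seifert}
Seifert's Algorithm produces a Seifert surface of least genus from any connected alternating projection of an oriented link.
\end{theorem}

Murasugi \cite{Mu} and Crowell \cite{Cr} deduced this from the Alexander polynomial. Gabai \cite{Ga} gave a geometric proof, and Kindred \cite{K2} has since given a short proof using Seifert matrices. All of these arguments concern orientable surfaces.

Adams and Kindred \cite{AK} extended the result to all spanning surfaces. They allow each crossing to be split in either direction, which produces the \textbf{layered surfaces}, also called state surfaces (see also \cite{Oz}). Such a surface is \textbf{basic} if none of its bands joins a disk to itself. Their main theorem, which we prove in Section \ref{S:Main}, is the following.

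\begin{maintheorem}
Let $P$ be an alternating projection of a link $L$, and let $S$ be a spanning surface for $L$. By adding crosscaps and handles to some basic layered surface of $P$, one obtains a surface $T$ that agrees with $S$ in genus, orientability, and aggregate slope. If $S$ is oriented, then $T$ can be oriented so that $S$ and $T$ induce the same orientation on $L$.
\end{maintheorem}

This theorem underlies much of the later work on crosscap numbers of alternating links, including \cite{KL,K1,BKP,IK}. These papers quote it, and we know of no proof of the full statement other than the original one.

That proof first compresses and boundary-compresses $S$. It then puts $S$ in a version of Menasco's standard position \cite{M2} and cleans the resulting saddles, over-disks, and under-disks with five propositions. Finally it subdivides the projection along certain ``re-alternating'' arcs and finds a crossing band by counting. The base of the induction uses the classification of incompressible surfaces in a solid torus. Orientability requires a separate argument, which depends on Menasco's theorem on split links.

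Our proof needs none of this machinery, for three reasons. First, we record the direction in which $S$ passes through a face along an edge. One count then finds a face in which the troublesome re-alternating arcs cannot arise at a corner. Second, we use the disk cut off by an arc only to guide an ambient isotopy. Other sheets of $S$ may pass through that disk, so $S$ need not be incompressible. Third, the induction carries along a homeomorphism that fixes the link, which takes care of orientability and connectedness. Beyond general position and isotopy extension, we use only Euler's formula, the classification of surfaces, and the orientability of closed surfaces in $S^3$.

Several ideas are borrowed. Cutting at a crossing and inducting goes back to Gabai \cite{Ga}. The plan of finding a crossing band by comparing the numbers of edges and regions is that of \cite{AK}, as is Proposition \ref{P:basic}. Our faces are those of the polyhedral decomposition of Thurston and Menasco (see \cite{M1} and \cite[Chapter 11]{Pu}), and Proposition \ref{P:slide} is a standard move from normal surface theory. Greene \cite{Gr} also recognizes crossings from the signs at the ends of an arc of intersection, in his case between two definite surfaces.

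\section{Background}\label{S:Background}

We work in the smooth category. A \textbf{spanning surface} for $L$ is a compact surface $S\subset S^3$ with $\partial S=L$ and no closed components. Thus $\chi(S)\le |L|$, where $|L|$ is the number of components of $L$. The \textbf{genus} of $S$ is $\frac12(2-\chi(S)-|L|)$, which is half the crosscap number when $S$ is connected and nonorientable. (For disconnected surfaces, see also the end of Section \ref{S:Main}.) The \textbf{slope} of $S$ along a component of $L$ is the linking number of that component with its pushoff into $S$. The \textbf{aggregate slope} $l(S)$ is the sum of the slopes.

For surfaces with boundary $L$, embedded or not, we write $S\cong T$ if there is a homeomorphism $S\to T$ that is the identity on $L$. To \textbf{isotope} $S$ is to apply an ambient isotopy that returns each component of $L$ to itself with the same direction. This preserves $l(S)$ and the $\cong$-class of $S$. At each point of $L$, the surface leaves $L$ in some normal direction. Any homotopy of these directions is realized by an isotopy that \textbf{rotates} $S$ about $L$ inside a thin neighborhood of $L$.

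We take $L$ to lie in $S^2\times\mathbb R$, over its projection $P\subset S^2$. The \textbf{twist} $\tau(S)$ is the net number of turns that $S$ makes about $L$, relative to the vertical direction. Then
\begin{equation}\label{E:slope}
l(S)=\tau(S)+w,
\end{equation}
where $w$, the slope of the vertical framing, is the sum of the signs of the crossings at which a component crosses itself.

Over each crossing lies a vertical \textbf{crossing arc} $c$ joining the overstrand to the understrand. We take these strands to be horizontal and perpendicular near $c$. If $S$ contains $c$, then its tangent plane turns along $c$ through an odd multiple of $\pi/2$. We say that $S$ has a \textbf{crossing band} at $c$ if this angle is $\pm\pi/2$. After a small isotopy, $S$ is then the usual half-twisted band near $c$.

Cutting a crossing band along $c$ raises $\chi$ by one and leaves a spanning surface for one of the two splittings of $P$ at that crossing. The two directions of turning give the two splittings, and both splittings are alternating if $P$ is. The band makes a half turn about each of its two strands, in the same sense, and the cut removes these half turns. So the cut lowers $\tau$ by a number $\varepsilon=\pm1$ that depends only on the splitting. The two bands are mirror images, so their values of $\varepsilon$ are opposite.

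To add a \textbf{crosscap} to $S$ is to take its boundary connected sum with a small standard M\"obius band. This lowers $\chi$ by one, changes $l$ by our choice of $+2$ or $-2$, and makes the surface nonorientable. Abstractly, it is a connected sum with $\mathbb{RP}^2$. To add a \textbf{handle} is to take the connected sum with a small unknotted torus. This lowers $\chi$ by two and preserves $l$ and any orientation. We also use an abstract operation: to add a \textbf{tube} is to remove two open disks from the interior of a surface and glue in an annulus, in any way. A tube may join two components, and it may destroy orientability.

\section{Layered Surfaces}

\subsection{Construction}
A \textbf{state} $\sigma$ of $P$ is a choice of splitting at every crossing. It turns $P$ into a collection of disjoint circles. Cap the circles with disjoint disks, stacking inner disks above outer ones, and join the disks by a crossing band at each crossing. The result is the layered surface $T_\sigma$. Cutting $T_\sigma$ along a crossing arc gives the corresponding layered surface of the split projection.

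\subsection{Properties}
The following fact will let us pass to basic layered surfaces.

\begin{prop}\label{P:basic}
If $T_\sigma$ is not basic, then it is nonorientable, and there is a state $\sigma'$ with $\chi(T_{\sigma'})=\chi(T_\sigma)+1$ and $l(T_{\sigma'})=l(T_\sigma)\pm2$.
\end{prop}

\begin{proof}
Let $\sigma'$ differ from $\sigma$ at one crossing whose band joins a circle to itself. Since the circle lies in $S^2$, this change divides it in two, which raises $\chi$ by one. It also shows that an untwisted band there would form an annulus with the circle's disk, so the crossing band forms a M\"obius band with it. Cutting all the bands leaves disks with $\tau=0$, so the twist of a layered surface is the sum of its numbers $\varepsilon$. Exactly one of these changes sign, and \eqref{E:slope} gives the change in $l$.
\end{proof}

\section{Checkerboard Faces}\label{S:Faces}

\subsection{Background}
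Let $P$ be alternating. Place its connected pieces at different heights, and fix one piece, with $n$ crossings. If $n=0$, the piece bounds a flat disk, which we call its face.

If $n\ge1$, the piece has $2n$ edges and $n+2$ regions. We use the word \textbf{edge} also for the arc of $L$ that lies over an edge. Over each region lies a \textbf{face}, a disk whose interior misses $L$ and projects homeomorphically onto the region, and whose boundary runs alternately along edges and crossing arcs. These are the disks that make up the two checkerboard surfaces. Each face has an upper and a lower side. At a nugatory crossing a face runs along one crossing arc twice, and we treat these as two different sides of the polygon.

Near a crossing arc $c$, each face is a spiral ramp. In cylindrical coordinates $(r,\psi,z)$ about $c$, one of the four ramps is $z=1-4\psi/\pi$ for $0\le\psi\le\pi/2$, and the others are its images under reflections in vertical planes. The points with slightly larger $\psi$ lie above this ramp. Hence:
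\begin{equation}\label{E:ramp}
\text{going down $c$, a face turns through $\pi/2$ toward its upper side.}
\end{equation}

A \textbf{kink} is a crossing that bounds a monogon face. Suppose that $\Delta$ is a disk bounded by a subarc of an edge and an arc $\alpha$, and that $\Delta$ otherwise misses $L$. By an ambient isotopy we can shrink $\Delta$ toward the edge and give it a half twist. This adds a kink to the projection, with monogon $\Delta$ and crossing arc $\alpha$. The kink can be given either sign and placed on either side of the edge. We call this \textbf{twisting $\Delta$ into a kink}.

\begin{prop}\label{P:kink}
Every spanning surface $S$ can be isotoped to have a crossing band at a given kink.
\end{prop}

\begin{proof}
Undo the kink, carrying $S$ along. Choose a small half-disk $\Delta\subset S$ along that part of $L$, and restore the kink by twisting $\Delta$ into it. Then $S$ contains the monogon, so it turns through $\pm\pi/2$ along the crossing arc.
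\end{proof}

\subsection{Cleaning}
Suppose that $n\ge1$, and let $S$ span $L$. Consider the positions of $S$ in which its interior is transverse to the $n$ crossing arcs and it does not leave $L$ in the direction of a crossing arc. Isotope $S$ to such a position for which \emph{the number of points where its interior meets these arcs is least}.

Since $P$ is alternating, we can direct each edge from its overcrossing to its undercrossing. Parametrize the edge by $t\in[0,1]$, and measure normal directions by their angle $\theta$ from straight down. The two adjacent faces leave the edge straight down at $t=0$ and straight up at $t=1$. In between, one sweeps through the left and the other through the right. We may therefore take them to leave at the angles $\theta=\pi t$ and $\theta=-\pi t$. For $\theta\in[-\pi,\pi]$, the directions with $|\theta|>\pi t$ lie above the faces, and those with $|\theta|<\pi t$ lie below.

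Let $f(t)$ be the angle at which $S$ leaves the edge. Rotate $S$ about each edge, keeping $f(0)$ and $f(1)$ fixed, until $f$ is affine (up to smoothing near the ends). Then perturb the interior of $S$ to be transverse to the faces. Neither step changes the number of intersections with the crossing arcs. We now call $S$ \textbf{clean}.

The interior of $S$ meets a face $E$ in disjoint circles, which we ignore, and \textbf{intersection arcs}. An endpoint of an intersection arc lies either inside a crossing arc or on an edge. The endpoints on an edge are the points where $S$ and $E$ leave $L$ in the same direction. Call such an endpoint \textbf{descending} if $S$ passes there from above $E$ to below $E$ as $t$ increases, and \textbf{ascending} otherwise.

\begin{prop}\label{P:descend}
The endpoints in a given face on a given edge are all descending or all ascending. Every edge has a descending endpoint in at least one of its two faces.
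\end{prop}

\begin{proof}
The functions $f(t)\pm\pi t$ are affine, which gives the first claim. Since $S$ does not leave $L$ along a crossing arc, its direction is above the faces at $t=0$ and below them at $t=1$. This gives the second.
\end{proof}

In the next three propositions, $\alpha$ is an intersection arc that cuts a disk $\Delta$ off a face $E$, and $\beta$ is the arc of $\partial E$ with $\partial\Delta=\alpha\cup\beta$. We do not assume that the interior of $\Delta$ misses $S$.

\begin{prop}\label{P:slide}
If $S$ is clean, then $\beta$ is neither a subarc of a crossing arc $c$ nor the union of such a subarc with an adjoining subarc of an edge.
\end{prop}

\begin{proof}
Otherwise, let $\alpha'$ be a parallel copy of $\alpha$ in $E$, just outside $\Delta$. It misses the interior of $S$. Form an arc $c'$ from $c$ by substituting $\alpha'$ for the part of $c$ that $\alpha'$ cuts off. That part contains an endpoint of $\alpha$, so $c'$ meets the interior of $S$ fewer times than $c$ does. We can slide $c'$ to $c$ across the disk cut off by $\alpha'$, moving one end along $L$ in the second case. This extends to an ambient isotopy that preserves $L$ and fixes the other crossing arcs. It carries $S$ to a position with fewer intersections with the crossing arcs, a contradiction.
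\end{proof}

Now suppose that both ends of $\alpha$ lie on edges. In the plane normal to $\alpha$ at an interior point, let $\varphi\in(0,\pi)$ be the angle from the ray of $E$ that points away from $\Delta$ to the ray of $S$ that lies above $E$. At the ends of $\alpha$ the two surfaces are tangent, and $\varphi$ has the limiting value
\begin{equation}\label{E:phi}
\varphi=\begin{cases}\pi&\text{if $S$ is above $E$ along $\beta$ near that end,}\\ 0&\text{if $S$ is below $E$ along $\beta$ near that end.}\end{cases}
\end{equation}
(A local model has $L$ the $x$-axis, $E=\{z=0,\ y\ge0\}$, $\Delta=E\cap\{x\le0\}$, and $S=\{z=\pm xy,\ y\ge0\}$.) The net turning of $S$ relative to $E$ along $\alpha$ is the difference of the two limiting values.

\begin{prop}\label{P:corner}
Suppose that $\beta$ consists of a whole crossing arc $c$ and subarcs of the two adjoining edges. If at least one end of $\alpha$ is descending, then $S$ can be isotoped to have a crossing band at $c$.
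\end{prop}

\begin{proof}
Sweep $\alpha$ across $\Delta$ onto $c$, sliding its ends along $L$. Extend this to an ambient isotopy that preserves $L$ and takes the tangent planes of $E$ along $\alpha$ to those along $c$. Afterward $S$ contains $c$. Let $\varphi_0$ and $\varphi_1$ be the values of $\varphi$ at the ends of $\alpha$ that go to the top and the bottom of $c$, respectively. By \eqref{E:ramp}, the face turns in the direction of increasing $\varphi$. So, going down $c$, the surface $S$ turns through
\[
\frac\pi2+\varphi_1-\varphi_0 .
\]
The edge at the top of $c$ is directed away from $c$. If the endpoint on it is descending, then $\varphi_0=\pi$ by \eqref{E:phi}. The edge at the bottom is directed toward $c$. If the endpoint on it is descending, then $\varphi_1=0$. In either case $\varphi_1-\varphi_0$ is $0$ or $-\pi$, and $S$ turns through $\pm\pi/2$.
\end{proof}

Two ascending ends would give the angle $3\pi/2$. This is the re-alternating case of \cite{AK}.

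We say that $S$ has a \textbf{removable crosscap} if $L$ has a spanning surface $S'$ with $S\cong S'\#\mathbb{RP}^2$ and $l(S)=l(S')\pm2$. The next proposition applies also to the face of a piece with no crossings, whose boundary we regard as a single directed edge.

\begin{prop}\label{P:crosscap}
If $\beta$ is a subarc of an edge and the ends of $\alpha$ are both descending or both ascending, then $S$ has a removable crosscap.
\end{prop}

\begin{proof}
The surface lies above $E$ near one end of $\beta$ and below $E$ near the other. By \eqref{E:phi}, it makes a half turn relative to $\Delta$ along $\alpha$. Twist $\Delta$ into a kink, choosing the sign so that the quarter turn of the monogon is opposite to this half turn. Then $S$ has a crossing band at the kink, and it turns the opposite way from the monogon. Cutting this band therefore does not split off a circle. It restores the projection $P$ and leaves a spanning surface $S'$ for $L$.

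We recover $S$ by attaching a band to $S'$ within a short arc of its boundary, without changing the number of boundary components. Hence $S\cong S'\#\mathbb{RP}^2$. By \eqref{E:slope}, $l(S)-l(S')$ is the sum of $\varepsilon$ and the sign of the kink, so it depends only on the kink. We may compute it on the one-crossing projection of the unknot, with $S'$ a disk and $S$ a standard M\"obius band. There it is $\pm2$.
\end{proof}

\subsection{Combinatorial Properties}
We need only one count.

\begin{prop}\label{P:count}
If $n\ge1$ and $S$ is clean, then some face has a descending endpoint on each of its edges, with at most one exception.
\end{prop}

\begin{proof}
Call an edge exceptional for an adjacent face if it has no descending endpoint in that face. By Proposition \ref{P:descend}, each of the $2n$ edges is exceptional for at most one face. So the $n+2$ faces cannot all have two exceptional edges.
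\end{proof}

\section{Main Results}\label{S:Main}

The first lemma supplies the inductive step, and the second supplies the base case.

\begin{lemma}\label{L:key}
Let $P$ be an alternating projection of $L$, and let $S$ span $L$. Then at least one of the following holds:
\begin{enumerate}
\item $S$ can be isotoped to have a crossing band at a crossing of $P$;
\item $S$ has a removable crosscap;
\item $P$ has no crossings, and every slope of $S$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $P$ has no crossings and that $S$ has nonzero slope along some component. Rotate $S$ so that it turns about this component at a constant rate, and make its interior transverse to the component's face. That face contains an intersection arc, and all endpoints in it are of the same kind. Proposition \ref{P:crosscap} gives (2).

Now fix a connected piece of $P$ that has a crossing. If it has a kink, Proposition \ref{P:kink} gives (1), so assume that each of its faces has at least two edges. Make $S$ clean, and take the face $E$ given by Proposition \ref{P:count}. Choose a point $x$, not an endpoint, inside the exceptional edge of $E$, or inside any edge of $E$ if none is exceptional. Every other edge of $E$ has a descending endpoint, so $E$ contains an intersection arc.

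Each intersection arc cuts off a disk of $E$ that misses $x$. Let $\Delta$ be an innermost one of these disks, with $\partial\Delta=\alpha\cup\beta$ as before. The interior of $\beta$ contains neither $x$ nor an endpoint, so $\beta$ contains no whole edge. By Proposition \ref{P:slide}, only two possibilities remain.

If $\beta$ is a subarc of an edge, then Propositions \ref{P:descend} and \ref{P:crosscap} give (2). Otherwise $\beta$ consists of a crossing arc and subarcs of two consecutive edges of $E$. At least one of these edges is not exceptional, so by Proposition \ref{P:descend} the end of $\alpha$ on it is descending. Proposition \ref{P:corner} gives (1).
\end{proof}

\begin{lemma}\label{L:unlink}
Suppose that $P$ has no crossings and that every slope of $S$ is zero. Then $S\cong U$, where $U$ is obtained from disks bounded by the components of $L$ by adding tubes.
\end{lemma}

\begin{proof}
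We may treat each component of $S$ separately, so assume that $S$ is connected. Let $D$ be a union of disjoint flat disks bounded by $L$. Since the slopes are zero, we can rotate $S$ to leave $L$ in the direction opposite to $D$. The interior of $S$ then meets $D$ in circles. Remove these one at a time by surgering $S$ along innermost disks of $D$, keeping all components. Each surgery raises $\chi$ by two. At the end, the union of the surface with $D$ is a closed surface embedded in $S^3$, so its Euler characteristic is even. Hence the abstract closed surface $Z$ obtained by capping off $S$ also has even Euler characteristic, and so $Z$ is a sphere with tubes. We recover $S$ by taking the connected sum of one disk with $Z$ and joining each remaining disk to it by a tube.
\end{proof}

\begin{prop}\label{P:model}
Let $P$ be an alternating projection of $L$, and let $S$ span $L$. There are a state $\sigma$ and integers $p,q,h\ge0$ such that
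\[
l(S)=l(T_\sigma)+2p-2q
\]
and $S\cong U$, where $U$ is obtained from $T_\sigma$ by adding $h$ tubes and taking $p+q$ connected sums with $\mathbb{RP}^2$.
\end{prop}

\begin{proof}
We induct on the number of crossings and, for fixed $P$, on $|L|-\chi(S)$. Apply Lemma \ref{L:key}. In case (3), we are done by Lemma \ref{L:unlink}. In case (2), apply the inductive hypothesis to $S'$, and increase $p$ or $q$ by one.

In case (1), cut the crossing band. This leaves a spanning surface $S'$ for an alternating projection with one fewer crossing, for which we obtain $\sigma',p,q,h$. Let $\sigma$ consist of $\sigma'$ together with the splitting just made. Then $S$ and $T_\sigma$ arise from $S'$ and $T_{\sigma'}$ by attaching the same band along the same two arcs of their common boundary. The homeomorphism for $S'$ is the identity on that boundary, so it extends over the band. Both twists change by the same $\varepsilon$, so \eqref{E:slope} gives $l(S)-l(T_\sigma)=l(S')-l(T_{\sigma'})=2p-2q$.
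\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}[Adams--Kindred]\label{T:main}
Let $P$ be an alternating projection of a link $L$, and let $S$ be a spanning surface for $L$. By adding crosscaps and handles to some basic layered surface of $P$, one obtains a surface $T$ that agrees with $S$ in genus, orientability, and aggregate slope. If $S$ is oriented, then $T$ can be oriented so that $S$ and $T$ induce the same orientation on $L$.
\end{theorem}

\begin{proof}
Take $\sigma,p,q,h$ from Proposition \ref{P:model}, so that $\chi(S)=\chi(T_\sigma)-p-q-2h$.

Suppose that $S$ is oriented. Then $p=q=0$. The surface $T_\sigma$, less finitely many open disks, embeds in $S$ by a map that is the identity on $L$. So $T_\sigma$ has an orientation that induces the same orientation on $L$ as $S$ does. By Proposition \ref{P:basic}, $T_\sigma$ is basic. Let $T$ be $T_\sigma$ with $h$ handles.

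Suppose that $S$ is nonorientable. Add to $T_\sigma$ a total of $p+h$ crosscaps of slope $2$ and $q+h$ crosscaps of slope $-2$. The result has the Euler characteristic and aggregate slope of $S$. It is nonorientable, because it either has a crosscap or is homeomorphic to $S$. If $T_\sigma$ is not basic, replace it with the surface $T_{\sigma'}$ of Proposition \ref{P:basic}, and add one more crosscap, chosen to restore $\chi$ and $l$. Each replacement increases the number of circles in the state, so after finitely many the layered surface is basic. Let $T$ be the resulting surface.
\end{proof}

If $P$ is connected, then $S$ and $T$ are both connected (Corollary \ref{C:connected}), and the meaning of genus is unambiguous. If $P$ is disconnected, one might prefer to define the genus of a surface as the sum of the genera of its components. The theorem holds with that definition too. Form a graph whose vertices are the components of $T_\sigma$ and whose edges are the $h$ tubes, and discard the tubes in a maximal forest. This undoes some connected sums, so it changes neither the total genus nor the orientability. Then repeat the proof above, with $h$ the number of tubes that remain.

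\section{Implications}

We close with three known consequences, each of which can be read off from Proposition \ref{P:model}. Throughout, $P$ is a connected alternating projection of $L$. Every projection of a non-splittable link is connected.

\begin{cor}[\cite{AK}]\label{C:connected}
Every spanning surface for $L$ is connected.
\end{cor}

\begin{proof}
Each $T_\sigma$ is connected, and it remains so after adding tubes and taking connected sums with $\mathbb{RP}^2$.
\end{proof}

\begin{cor}[\cite{AK}]
Let $\chi_0$ be the greatest Euler characteristic of a layered surface of $P$. Then no spanning surface for $L$ has Euler characteristic greater than $\chi_0$. The greatest Euler characteristic of a nonorientable spanning surface is $\chi_0$ if some nonorientable layered surface attains $\chi_0$, and it is $\chi_0-1$ otherwise.
\end{cor}

\begin{proof}
We have $\chi(S)\le\chi(T_\sigma)\le\chi_0$, and $\chi(S)=\chi(T_\sigma)$ only if $S\cong T_\sigma$. Adding a crosscap to a surface that attains $\chi_0$ gives a nonorientable surface that attains $\chi_0-1$.
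\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Seifert}]
Let $S$ be a Seifert surface for the oriented link $L$. As in the proof of Theorem \ref{T:main}, $T_\sigma$ has an orientation compatible with that of $L$. Every splitting in $\sigma$ therefore respects the orientation of $L$, so $T_\sigma$ is the surface given by Seifert's Algorithm. Since $\chi(S)\le\chi(T_\sigma)$, it has least genus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} C. Adams and T. Kindred, \emph{A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. 13 (2013), 2967--3007; arXiv:1205.5520.

\bibitem{BKP} I. Bahena, T. Kindred, and J. Parsley, \emph{Crosscap numbers of alternating links via state codes}, arXiv:2512.09887.

\bibitem{Cr} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. (2) 69 (1959), 258--275.

\bibitem{Ga} D. Gabai, \emph{Genera of the alternating links}, Duke Math. J. 53 (1986), 677--681.

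\bibitem{Gr} J. E. Greene, \emph{Alternating links and definite surfaces}, Duke Math. J. 166 (2017), 2133--2151.

\bibitem{IK} N. Ito and N. Kawajiri, \emph{Genera of two-component alternating links}, arXiv:2602.05673.

\bibitem{KL} E. Kalfagianni and C. R. S. Lee, \emph{Crosscap numbers and the Jones polynomial}, Adv. Math. 286 (2016), 308--337.

\bibitem{K1} T. Kindred, \emph{Crosscap numbers of alternating knots via unknotting splices}, Internat. J. Math. 31 (2020); arXiv:1905.11367.

\bibitem{K2} T. Kindred, \emph{A simple proof of the Crowell--Murasugi theorem}, Algebr. Geom. Topol. 24 (2024), 2779--2785.

\bibitem{M1} W. Menasco, \emph{Polyhedra representation of link complements}, in Low-dimensional topology, Contemp. Math. 20, Amer. Math. Soc., 1983, 305--325.

\bibitem{M2} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

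\bibitem{Mu} K. Murasugi, \emph{On the genus of the alternating knot, I, II}, J. Math. Soc. Japan 10 (1958), 94--105, 235--248.

\bibitem{Oz} M. Ozawa, \emph{Essential state surfaces for knots and links}, J. Aust. Math. Soc. 91 (2011), 391--404.

\bibitem{Pu} J. S. Purcell, \emph{Hyperbolic Knot Theory}, Grad. Stud. Math. 209, Amer. Math. Soc., 2020.

\end{thebibliography}

\end{document}
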